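\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Top}{\mathrm{top}}

\begin{document}
\title{Lossless Source Coding with\\ $k$-wise Independent Encoding Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study zero-error fixed-length source coding in which any $k$ of the $m$ encoding symbols must be exactly i.i.d.\ with a given distribution $Q$. Li, Chen and Asoodeh recently found the optimal rate for $k=1$. We give a single-letter formula that allows $k$ to grow linearly with $m$. It is the optimal rate for every finite memoryless source up to an explicit threshold on $k/m$, and the threshold is sharp. There is no restriction on $k/m$ if $\max Q\le1/2$, if the source is uniform, or if the encoder and decoder share a key of constant size. In particular, any $k=o(m)$ costs no more rate than $k=1$. For $k=\delta m$, a symbol carries $H(Q)-\sqrt{2V(Q)\delta}+O(\delta)$ fair bits, where $V(Q)$ is the varentropy.
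\end{abstract}

\section{Introduction}

A stochastic encoder maps a source $X^n\sim P^{\otimes n}$ to symbols $Y_1,\ldots,Y_m\in\cY$, from which $X^n$ must be recovered without error. How closely can the symbols imitate an i.i.d.\ sample from a target distribution $Q$, and at what cost in length?

Perfect imitation is almost never possible. It forces each $P(x)^n$ to be a sum of probabilities of $Q^{\otimes m}$, which leaves countably many $P$ for each $Q$. Distribution matching \cite{schulte} therefore approximates the distribution, and homophonic coding \cite{gunther} gives up the fixed length. Li, Chen and Asoodeh \cite{lca} introduced source coding with marginal distribution constraint (SC-MDC), which keeps both exactness and fixed length but asks only that $Y_j\sim Q$ for each $j$. They proved that its optimal rate $m/n$ is
\begin{equation}
\max\Big\{\frac{H(P)}{H(Q)},\frac{H_0(P)}{H_0(Q)}\Big\},\label{eq:lca}
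\end{equation}
where $H_0$ is the logarithm of the support size. Read as a result on steganography, this protects against a warden who inspects one symbol.

This paper treats the range between one symbol and all of them. For $k\le m$, let $\Gamma_{m,k}(Q)$ be the set of distributions on $\cY^m$ under which any $k$ coordinates are i.i.d.\ $Q$. Write $\mu\sqsubseteq\nu$ if $\nu$ is the image of $\mu$ under a function. The least length that defeats every warden who inspects $k$ symbols is
\[
m_k^*(\nu\Vert Q):=\min\{m\ge k:\ \exists\mu\in\Gamma_{m,k}(Q),\ \mu\sqsubseteq\nu\},
\]
and $m_1^*$ is the coupled aggregation number of \cite{lca}. Our results, for finite alphabets and $k/n\to\kappa$, are as follows.

\begin{itemize}
\item \emph{The optimal rate} (Theorem \ref{thm:main}). We define a single-letter quantity $\gamma_\kappa(P\Vert Q)$ and prove that
\begin{equation}
m_k^*(P^{\otimes n}\Vert Q)=n\gamma_\kappa(P\Vert Q)+o(n)\label{eq:main}
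\end{equation}
whenever the inspected fraction $\kappa/\gamma_\kappa(P\Vert Q)$ is at most
\begin{equation}
\delta^*(Q):=1-\frac{(2\max Q-1)_+}{|\cY|}.\label{eq:threshold}
\end{equation}
This threshold always exceeds $1/2$, and it equals $1$ when $\max Q\le1/2$. For $\kappa=0$ the rate is (\ref{eq:lca}), so independence of any sublinear order is free.

\item \emph{A constant-size key} (Theorem \ref{thm:key}). With a shared key, $\gamma_\kappa(P\Vert Q)$ is the optimal rate for all $P,Q,\kappa$. A key whose size depends only on $Q$ does as well as an unlimited one.

\item \emph{Uniform sources} (Theorem \ref{thm:uniform}). If $P$ is uniform, (\ref{eq:main}) holds for all $Q,\kappa$ without a key. For example, if $Q=\mathrm{Bern}(\beta)$ with $\beta\le1/2$ and $k/m\to\delta<1$, the optimal number of fair bits per symbol is
\begin{equation}
\log\frac1{1-\beta}+\Big(\sqrt{\beta(1-\delta/2)}-\sqrt{(1-\beta)\delta/2}\Big)_+^2\log\frac{1-\beta}{\beta}.\label{eq:binary}
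\end{equation}
It falls from the Shannon entropy at $\delta=0$ to the min-entropy at $\delta=2\beta$, and is constant afterwards.

\item \emph{Sharpness} (Theorem \ref{thm:sharp}). At every fraction in $(\delta^*(Q),1)$, there is a source for which (\ref{eq:main}) fails.
\end{itemize}
The case left open is the keyless rate of a non-uniform source above the threshold.

\subsection*{Notation}

We use base-$2$ logarithms, $H_\infty(Q):=-\log\max Q$, and $H_{\mathrm b}$ for the binary entropy function. The distributions $P,Q$ have full support on finite alphabets $\cX$ and $\cY=\{0,\ldots,q-1\}$, each with at least two letters, and $Q(0)=\max Q$. Put $\pi:=Q^{\otimes m}$ and $\nu:=P^{\otimes n}$. An expectation without a subscript is under $\pi$. The total mass of the $N$ largest atoms of $\mu$ is $\Top_\mu(N)$. Majorization $\mu\preceq\nu$ means $\Top_\mu\le\Top_\nu$, and it follows from $\mu\sqsubseteq\nu$.

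The type of $y\in\cY^m$ is $t(y)$, and $T_t$ is the class of sequences of type $t$. There are at most $J:=(m+1)^q$ types. We use the standard estimates for type classes \cite{ck} without comment. A function or signed measure is \emph{symmetric} if it is constant on each class. A function has \emph{degree at most $k$} if it is a sum of functions of at most $k$ coordinates. A signed measure is \emph{$k$-null} if it annihilates all such functions. Thus a distribution $\mu$ lies in $\Gamma_{m,k}(Q)$ exactly when $\mu-\pi$ is $k$-null.

\section{Related Works}

The closest work is \cite{lca}, which proves (\ref{eq:lca}) for $k=1$. It passes from majorization to an exact code by appending a few symbols that carry one more bit \cite{li}. A warden who can inspect all of those symbols may detect them, so we need a different rounding argument. At the other end, Jensen \cite{jensen} showed that the optimal ratio $m/n$ for $Q^{\otimes m}\preceq P^{\otimes n}$ is the largest ratio $H_\alpha(P)/H_\alpha(Q)$ of R\'enyi entropies. That result concerns majorization and does not give a decoding function. Exact output distributions with a vanishing error probability are studied in \cite{yutan,wang}. An adversary who chooses a subset of the symbols appears in the wiretap channel of type II \cite{ozarow}, where the aim is to keep the message secret.

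Tail bounds under $k$-wise independence are given in \cite{sss,skorski}. Benjamini, Gurel-Gurevich and Peled \cite{bgp} bounded the probability of the all-ones string using squares of low-degree polynomials. The lower bound in \cite{pyy} matches theirs up to a factor that is exponential when $k$ is linear in $m$. Bounds that amount to first fixing some coordinates appear in \cite{berend}. Lemma \ref{lem:test} combines these two devices. The weights that a $k$-wise uniform distribution must reach are studied in \cite{tiet,bazzi,bhlv}, and Lemma \ref{lem:types}(ii) uses a polynomial argument of the same kind.

We take the idea of bounding a moment-matching linear program by complex analysis from work on population recovery \cite{moitra,de,psw}. The analytic discs in Lemma \ref{lem:schwarz} are a standard tool in several complex variables \cite{lempert}. The packing rules we use are the classical first-fit-decreasing and largest-first rules \cite{johnson,graham}.

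\section{General Bounds}

We first find how much mass a distribution in $\Gamma_{m,k}(Q)$ can place on a type, and near which types it must place mass.

\begin{defn}
A pair $(\rho,r)$ with $\rho\in(0,1)$ and $r\in(0,1/\rho)^{\cY}$ is \emph{feasible} if
\begin{equation}
\sum_i\frac{Q(i)}{1-\rho r_i}\le\frac1{1-\rho^2}.\label{eq:feasible}
\end{equation}
For $\delta\in[0,1]$ and a distribution $R$ on $\cY$, define
\begin{gather*}
G_\delta(R):=\sup\Big\{\sum_iR(i)\log r_i-(1-\delta)\log\rho:\ (\rho,r)\text{ feasible},\ \max_ir_i\le1\Big\},\\
I_\delta(R):=D(R\Vert Q)-G_\delta(R),\qquad \cB_\delta:=\{R:G_\delta(R)=0\}.
\end{gather*}
\end{defn}

For $k\approx\delta m$, the largest possible probability of type $R$ will turn out to be about $2^{-mI_\delta(R)}$. Mass can be removed from types outside $\cB_\delta$, but not from a neighborhood of a point of $\cB_\delta$. The next proposition is proved in Appendix \ref{app:prop}.

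\begin{prop}\label{prop:basic}
The following hold.
\begin{itemize}
\item[(a)] The feasible set is convex in the coordinates $(\log\rho,\log r)$. Every feasible pair satisfies $\E_R[\log(r/\rho)]\le D(R\Vert Q)$.
\item[(b)] $G_\delta(R)$ is convex and continuous in $(\delta,R)$, and nonincreasing in $\delta$. Also $G_0=D(\cdot\Vert Q)$ and $G_1=0$.
\item[(c)] $\cB_\delta=\{R:\Delta(R)\le\delta\}$, where $\Delta$ is the continuous convex function
\[
\Delta(R):=1-\inf\big\{\E_R[b]:\ b\in[0,\infty)^{\cY},\ \E_Q[1/(1+b)]\le1/2\big\}.
\]
With $F:=(\sum_i\sqrt{R(i)Q(i)})^2$, we have $\Delta(R)\le2(1-F)$, with equality if $R\le4FQ$.
\end{itemize}
\end{prop}

For given $0\le k\le m$, write $g_t:=2^{mG_{k/m}(t)}$.

\begin{lem}\label{lem:schwarz}
If $p$ has degree at most $k$, then $|\E[p\one_{T_t}]|\le\E|p|/g_t$ for every type $t$.
\end{lem}
\begin{IEEEproof}
For $z\in\mathbb C^{\cY}$, let $f(z):=\E[p(Y)\prod_{j=1}^mz_{Y_j}]$. This polynomial is divisible by $(\sum_iQ(i)z_i)^{m-k}$, and $|f|\le\E|p|$ on the closed unit polydisc.

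Fix a feasible $(\rho,r)$ with $\max r_i\le1$, and $z$ with $|z_i|=r_i$. Let $\phi_i(w):=(z_i+w)/(1+\bar z_iw)$ on the open unit disc; it is constant if $r_i=1$. The image of $\{|w|\le\rho\}$ under $\phi_i$ is the disc with center and radius
\[
c_i=\frac{z_i(1-\rho^2)}{1-\rho^2r_i^2},\qquad s_i=\frac{\rho(1-r_i^2)}{1-\rho^2r_i^2},\qquad\text{so that}\quad|c_i|-s_i=\frac1\rho\Big(\frac{1-\rho^2}{1-\rho r_i}-1\Big).
\]
By (\ref{eq:feasible}), $|\sum_iQ(i)c_i|\le\sum_iQ(i)s_i$. Hence there are $w_i$ with $|w_i|\le1$ and $\sum_iQ(i)\phi_i(\rho w_i)=0$. The function $\zeta\mapsto f((\phi_i(\zeta w_i))_i)$ is holomorphic on the unit disc, is bounded by $\E|p|$, and vanishes to order at least $m-k$ at $\zeta=\rho$. The Schwarz lemma bounds its value at $0$, giving $|f(z)|\le\rho^{m-k}\E|p|$.

The coefficient of $\prod_iz_i^{mt(i)}$ in $f$ is $\E[p\one_{T_t}]$. By Cauchy's estimate, its modulus is at most $\rho^{m-k}\prod_ir_i^{-mt(i)}\E|p|$. It remains to optimize over $(\rho,r)$.
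\end{IEEEproof}

Let the \emph{core} $\cC\subseteq\cY^m$ be the union of the classes with $g_t<4J$. Mass can be moved into the core without changing any marginal of order $k$.

\begin{lem}\label{lem:sweep}
For a symmetric signed measure $\xi$, put $\|\xi\|:=\sum_t|\xi(T_t)|/(g_t\pi(T_t))$. There is a symmetric $\xi'$ such that $\xi-\xi'$ is $k$-null and $|\xi'|\le\frac43\|\xi\|\,\pi\one_{\cC}$.
\end{lem}
\begin{IEEEproof}
Let $p$ be symmetric of degree at most $k$. Summing Lemma \ref{lem:schwarz} over the classes outside the core gives $\E[|p|\one_{\cC^c}]\le\E|p|/4$. A second use of that lemma gives
\[
\Big|\sum_yp(y)\xi(y)\Big|\le\|\xi\|\,\E|p|\le\tfrac43\|\xi\|\,\E[|p|\one_{\cC}].
\]
By the Hahn--Banach theorem, this linear functional of $p$ extends to all symmetric functions with the last bound. The extension defines $\xi'$. Since $\xi-\xi'$ is symmetric, averaging over coordinate permutations shows that it annihilates every function of degree at most $k$.
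\end{IEEEproof}

The exponent in Lemma \ref{lem:schwarz} is attained by nonnegative functions. We prove this in Appendix \ref{app:test}.

\begin{lem}\label{lem:test}
Let $k/m\to\delta\in(0,1]$ and $t\to R$. There are symmetric functions $p\ge0$ of degree at most $k$ with $\E[p]=1$ and $\E[p\one_{T_t}]\ge2^{-mG_\delta(R)-o(m)}$.
\end{lem}

\begin{lem}\label{lem:types}
Let $k/m\to\delta\in(0,1]$ and $\mu\in\Gamma_{m,k}(Q)$.
\begin{itemize}
\item[(i)] If $t\to R$, then $\mu(T_t)\le2^{-mI_\delta(R)+o(m)}$.
\item[(ii)] If $\cN$ is an open neighborhood of $R\in\cB_\delta$, then $\mu\{y:t(y)\in\cN\}\ge2^{-mD(R\Vert Q)-o(m)}$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
For (i), take $p$ from Lemma \ref{lem:test} and note that $1=\E_\mu[p]\ge\mu(T_t)\E[p\one_{T_t}]/\pi(T_t)$.

For (ii), choose $\lambda\in(0,1)$ with $R':=(1-\lambda)R+\lambda Q\in\cN$. By convexity, $R'\in\cB_{(1-\lambda)\delta}$ and $D(R'\Vert Q)\le D(R\Vert Q)$. Let $t\to R'$. Lemma \ref{lem:test} gives $p$ of degree at most $(1-\lambda)\delta m$ with $\E[p\one_{T_t}]\ge2^{-o(m)}$. The function $\psi(y):=\|t(y)-t\|_2^2/2$ has degree at most $2$ and values in $[0,1]$. For small $\epsilon>0$, put
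\[
\tilde p:=p\,(1-\psi)^j(\epsilon-\psi),\qquad j:=\lfloor\lambda\delta m/3\rfloor.
\]
For large $m$ its degree is at most $k$, so
$\E_\mu[\tilde p]=\E[\tilde p]\ge\epsilon2^{-o(m)}-(1-\epsilon)^j=2^{-o(m)}$.
Also $\tilde p\le p\one\{\psi<\epsilon\}$, and $p\le1/\pi(T_{t'})$ on each class $T_{t'}$. Thus $\mu\{\psi<\epsilon\}\ge2^{-o(m)}\min\pi(T_{t'})$, where the minimum is over the classes in $\{\psi<\epsilon\}$. Let $\epsilon\to0$.
\end{IEEEproof}

\section{The Optimal Rate}

\begin{defn}
Given $\kappa\ge0$, a rate $\gamma>0$ is \emph{admissible} if $\gamma\ge\kappa$ and the following hold with $\delta:=\kappa/\gamma$. Here $S$ and $R$ are distributions on $\cX$ and $\cY$, respectively.
\begin{itemize}
\item[(A1)] For every $R\in\cB_\delta$, there is $S$ with $H(S)\le\gamma H(R)$ and $D(S\Vert P)\le\gamma D(R\Vert Q)$.
\item[(A2)] For every $S$, there is $R$ with $H(S)\le\gamma H(R)$ and $D(S\Vert P)\ge\gamma I_\delta(R)$.
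\end{itemize}
Let $\gamma_\kappa(P\Vert Q)$ be the infimum of the admissible rates.
\end{defn}

Condition (A1) says that the mass forced onto a small set of outputs can come from a set of source sequences that is no larger. Condition (A2) says that each source type can be sent to an output type with enough sequences and enough mass.

\begin{thm}\label{thm:main}
Let $k\ge1$ and $k/n\to\kappa\in[0,\infty)$. Then
\[
\liminf_{n\to\infty}\frac1nm_k^*(P^{\otimes n}\Vert Q)\ge\gamma_\kappa(P\Vert Q).
\]
If $\kappa\le\delta^*(Q)\gamma_\kappa(P\Vert Q)$, and in particular if $\max Q\le1/2$, the limit exists and equals $\gamma_\kappa(P\Vert Q)$.
\end{thm}

Since $\cB_0=\{Q\}$ and $I_0=0$, the two conditions at $\kappa=0$ read $H(P)\le\gamma H(Q)$ and $H_0(P)\le\gamma H_0(Q)$.

\begin{cor}
For all $P,Q$ and $1\le k=o(n)$, the ratio $m_k^*(P^{\otimes n}\Vert Q)/n$ tends to (\ref{eq:lca}).
\end{cor}

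The proof of Theorem \ref{thm:main} uses the two source exponents
\[
E^-(\alpha):=\min_{H(S)\le\alpha}D(S\Vert P),\qquad E^+(\alpha):=\min_{H(S)\ge\alpha}D(S\Vert P),
\]
where $\alpha\ge0$ and $\min\emptyset=\infty$. Moving $S$ toward the point mass at a most likely letter does not increase $D(S\Vert P)+H(S)$. This gives the first identity below, and the method of types then gives the second:
\begin{equation}
E^-(\alpha)=\min_S\big[D(S\Vert P)+(H(S)-\alpha)_+\big],\qquad\Top_\nu(2^{n\alpha+o(n)})=2^{-nE^-(\alpha)+o(n)}.\label{eq:head}
\end{equation}

\subsection{Converse}

\begin{lem}\label{lem:converse}
Suppose that along a sequence with $n\to\infty$ we have $m/n\to\gamma<\infty$, $k\ge1$, $k/n\to\kappa$, and some $\mu\in\Gamma_{m,k}(Q)$ satisfies $\mu\preceq\nu$. Then $\gamma$ is admissible.
\end{lem}
\begin{IEEEproof}
Clearly $\gamma\ge\kappa$. Majorization gives $nH(P)\le H(\mu)\le mH(Q)$ and $nH_0(P)\le mH_0(Q)$. Hence $\gamma>0$, and the case $\kappa=0$ is proved. Assume $\kappa>0$.

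Let $R\in\cB_\delta$ and $\epsilon>0$. At most $2^{n(\gamma H(R)+\epsilon)}$ sequences have their type in a small enough neighborhood of $R$. Lemma \ref{lem:types}(ii), majorization and (\ref{eq:head}) give $E^-(\gamma H(R)+\epsilon)\le\gamma D(R\Vert Q)$. Letting $\epsilon\to0$ yields (A1) by compactness.

In (A2), take $R=Q$ if $H(S)=0$. Otherwise let $0<\alpha<H(S)$ and $N=\lfloor2^{n\alpha}\rfloor$. Then
\[
1-\Top_\mu(N)\ge1-\Top_\nu(N)\ge2^{-nD(S\Vert P)-o(n)}.
\]
The classes of size at most $N/J$ contain at most $N$ sequences in all. So some larger class $T_t$ has $\mu(T_t)\ge2^{-nD(S\Vert P)-o(n)}$. By Lemma \ref{lem:types}(i), a limit point $R$ of these types satisfies $\gamma H(R)\ge\alpha$ and $\gamma I_\delta(R)\le D(S\Vert P)$. Let $\alpha\uparrow H(S)$ and use compactness again.
\end{IEEEproof}

This proves the lower bound in Theorem \ref{thm:main}. It also shows that admissible rates exist, because $\pi\preceq\nu$ once $mH_\infty(Q)\ge nH_0(P)$.

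\subsection{The Output Distribution}\label{sec:output}

Fix an admissible $\gamma$, put $\delta=\kappa/\gamma$, and fix $\epsilon>0$. Choose $\gamma'\in(\gamma,\gamma+\epsilon)$ with
\begin{equation}
(\gamma'-\gamma)\log(1/\min Q)<E^+(H(P)+\epsilon/4).\label{eq:slack}
\end{equation}
Set $m:=\lceil\gamma'n\rceil$, $\delta':=\kappa/\gamma'$ and $L:=\lceil2^{\epsilon n}\rceil$. All claims below are for large $n$. Define
\[
\Omega:=\{t:\gamma'H(t)\ge\gamma H(Q)\},\qquad\zeta:=\frac1{4J}\sum_{t\in\Omega}g_t\,\pi\one_{T_t}.
\]
Apply Lemma \ref{lem:sweep} to $\xi=\pi\one_{\cC^c}-\zeta$, for which $\|\xi\|\le1/2$, and let $\mu:=\pi-\xi+\xi'$. Then $\mu-\pi$ is $k$-null and
\begin{equation}
\tfrac13\pi\one_{\cC}+\zeta\le\mu\le\tfrac53\pi\one_{\cC}+\zeta.\label{eq:mu}
\end{equation}
So $\mu\in\Gamma_{m,k}(Q)$. Its support consists of the core and the classes with type in $\Omega$. For types $t\to R$ in the support,
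\begin{equation}
\mu(T_t)=2^{-mI_{\delta'}(R)+o(n)}.\label{eq:muexp}
\end{equation}
By continuity of $G$, every limit of core types belongs to $\cB_{\delta'}\subseteq\cB_\delta$.

\begin{lem}\label{lem:major}
$\Top_\mu(N)\le\Top_\nu(LN)$ for every integer $N\ge0$.
\end{lem}
\begin{IEEEproof}
Suppose that this fails for infinitely many $n$. A violating $N$ satisfies $1\le N<|\cX|^n/L$, so along a subsequence $n^{-1}\log N\to\alpha\in[0,H_0(P)-\epsilon]$.

First let $\alpha+\epsilon/2\ge H(P)$. By (A2), there is $R$ with $\gamma H(R)\ge\alpha+\epsilon/2$ and $\gamma I_\delta(R)\le E^+(\alpha+\epsilon/2)$. Replacing $R$ by $Q$ if necessary, assume $H(R)\ge H(Q)$. Types $t\to R$ then lie in $\Omega$ and have $|T_t|\ge2N$. Therefore
\[
1-\Top_\mu(N)\ge2^{-n\gamma'I_{\delta'}(R)-o(n)},\qquad\text{whereas}\qquad1-\Top_\nu(LN)\le2^{-nE^+(\alpha+3\epsilon/4)+o(n)}.
\]
We have $I_{\delta'}\le I_\delta\le\log(1/\min Q)$. The function $E^+$ is convex and vanishes at $H(P)$. Together with (\ref{eq:slack}), these facts give
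\[
\gamma'I_{\delta'}(R)<E^+(\alpha+\epsilon/2)+E^+(H(P)+\epsilon/4)\le E^+(\alpha+3\epsilon/4),
\]
a contradiction.

Now let $\alpha+\epsilon/2<H(P)$. We use $\Top_\mu(N)\le\sum_t\mu(T_t)\min\{1,N/|T_t|\}$. Along a further subsequence, the largest term is at most
\[
2^{-n[\gamma D(R\Vert Q)+(\gamma H(R)-\alpha)_+]+o(n)}
\]
for some $R\in\cB_\delta$. Indeed, for core types take their limit, and for types in $\Omega$ take $R=Q$. By (A1) and (\ref{eq:head}), the bracket is at least $E^-(\alpha)$, which is positive. Mixing its minimizer with a little of $P$ shows that $E^-(\alpha)>E^-(\alpha+\epsilon)$. Since $\Top_\nu(LN)=2^{-nE^-(\alpha+\epsilon)+o(n)}$, this is again a contradiction.
\end{IEEEproof}

To obtain an exact code, we need one large class whose mass can be changed freely. This is the only step that uses the threshold. Let $R_{\mathrm u}$ be the uniform distribution on $\cY$.

\begin{lem}\label{lem:free}
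If $\delta'<\delta^*(Q)$, there are types $t^\circ\to R_{\mathrm u}$ in $\Omega$ and symmetric $k$-null measures $\sigma$ such that $|\sigma|\le\mu$ everywhere and $\sigma=\mu$ on $T_{t^\circ}$.
\end{lem}
\begin{IEEEproof}
Fix types $t^*\to R_{\mathrm u}$. We first find a symmetric $\sigma_0$ with $|\sigma_0|\le\pi$, with equality on $T_{t^*}$, that is $k_0$-null for some $k_0$ with $\lim k_0/m>\delta'$.

If $Q(0)\le1/2$, the numbers $Q(i)$ are the side lengths of a possibly degenerate closed polygon. So there are $v_i\in\mathbb C$ with $|v_i|=Q(i)$ and $\sum_iv_i=0$. Take $\sigma_0(y)=\mathrm{Re}(\omega\prod_jv_{y_j})$, where $|\omega|=1$ is chosen to make the product real on $T_{t^*}$. This measure is $(m-1)$-null.

If $Q(0)>1/2$, the hypothesis lets us choose $\theta$ with $2Q(0)-1<\theta<\min\{1,q(1-\delta')\}$. Put $N=mt^*(0)$, $e=\lceil\theta N\rceil$ and $c=(1-Q(0))/Q(0)<1$. Apply Lemma \ref{lem:sweep} to the binary target $(Q(0),1-Q(0))$, with length $N$ and order $N-e$, taking for $\xi$ the product measure restricted to the all-zero string. By Proposition \ref{prop:basic}(c), the type of that string has $\Delta=2(1-Q(0))>1-\theta$. Hence the string is outside the core and $\|\xi\|\to0$. The density of $\xi-\xi'$ with respect to the product measure is therefore $1$ there, and less than $1$ in modulus elsewhere.

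Since $\xi-\xi'$ is $(N-e)$-null, its Walsh expansion contains only characters of degree greater than $N-e$. It is thus the parity function times a symmetric function of degree less than $e$. So it equals $(-1)^sh(s)$, where $s$ is the number of zeros and $h$ is a polynomial of degree less than $e$. The bound on the density says that $|h(s)|c^s<|h(N)|c^N$ for integers $0\le s<N$. Consequently $|h(s)|c^s$ attains its maximum over all nonnegative integers at some $s^*\ge N$. With $\tilde h(s):=h(s+s^*-N)$, the maximum of $|\tilde h(s)|c^s$ is attained at $N$. Put $v_0=Q(0)-1$ and $v_i=Q(i)$ for $i\ne0$, and take
\[
\sigma_0(y):=\frac{\tilde h(s(y))}{|\tilde h(N)|c^N}\prod_{j=1}^mv_{y_j},
\]
where $s(y)$ counts the zeros of $y$. Then $|\sigma_0|\le\pi$, with equality on $T_{t^*}$. As $\sum_iv_i=0$, this measure is $(m-e)$-null, and $(m-e)/m\to1-\theta/q>\delta'$.

Next we localize. Let $\cN$ be the union of the classes with $\|t-t^*\|_2\le m^{-1/4}$; their types lie in $\Omega$. Put
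\[
\sigma_1(y):=\sigma_0(y)\big(1-\|t(y)-t^*\|_2^2/2\big)^{\lceil6\sqrt m\rceil}.
\]
The multiplier has degree $o(m)$, so $\sigma_1$ is $k$-null. Also $|\sigma_1|=\pi$ on $T_{t^*}$, and $|\sigma_1|\le\pi/20$ outside $\cN$.

Suppose that some class $T_t\subseteq\cN$ is outside the core. Then $\xi=\mu\one_{T_t}$ has $\|\xi\|=1/(4J)$. By Lemma \ref{lem:sweep} and (\ref{eq:mu}), we may take $t^\circ=t$ and $\sigma=\xi-\xi'$.

Otherwise $\cN\subseteq\cC$, and $\xi=\sigma_1\one_{\cC^c}$ has $\|\xi\|\le1/80$. The measure $\sigma_2:=\sigma_1-\xi+\xi'$ is $k$-null and supported on the core, where it differs from $\sigma_1$ by at most $\pi/60$. On the core, $\pi/3\le\mu\le8\pi/3$. Hence $|\sigma_2|/\mu>1/3$ on $T_{t^*}$, and $|\sigma_2|/\mu\le1/5$ on $\cC\setminus\cN$. The ratio is therefore largest on a class $T_{t^\circ}\subseteq\cN$, and a scalar multiple of $\sigma_2$ is the required $\sigma$.
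\end{IEEEproof}

\subsection{The Exact Code}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Only achievability remains. Under the hypothesis, every admissible $\gamma$ has $\kappa/\gamma\le\delta^*(Q)$. Thus $\delta'<\delta^*(Q)$, and Lemma \ref{lem:free} applies. Choose $A\subseteq T_{t^\circ}$ whose size is a power of $2$ and at least $|T_{t^\circ}|/2$. Condition (A2) gives $\gamma\log q\ge H_0(P)$, so
\begin{equation}
|A|=q^m2^{-o(n)}\ge|\cX|^n.\label{eq:A}
\end{equation}
Let $\ell:=\lceil3\log L/H_\infty(Q)\rceil$, so that the atoms of $Q^{\otimes\ell}$ are at most $L^{-3}$. The codeword will be $(Y,U,V)\in\cY^m\times\cY^\ell\times\cY^\ell$, with $(Y,U)\sim\mu\otimes Q^{\otimes\ell}$.

\emph{Step 1: packing the outputs outside $A$.} Regard each $x\in\cX^n$ as a bin of capacity $\nu(x)$, and order the bins so that each source type class is an interval. Regard each pair $(y,u)$ with $y\notin A$ and $\mu(y)>0$ as an item of mass $\mu(y)Q^{\otimes\ell}(u)$. In decreasing order of mass, put each item into the first bin with room for it. We claim that every item fits.

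Suppose instead that, for infinitely many $n$, the process stops at an item of mass $\tau$. The total unused capacity is then at most
\[
\sum_x\min\{\nu(x),\tau\}=\min_{N\ge0}\big[N\tau+1-\Top_\nu(N)\big]\le\min_{N\ge0}\big[LN\tau+1-\Top_\mu(N)\big]=\sum_y\min\{\mu(y),L\tau\},
\]
by Lemma \ref{lem:major}. The set $\cF:=\{y:\mu(y)\ge L^3\tau\}$ is nonempty. Items with $y\notin\cF$ are lighter than $\tau$ and are still unpacked. So the unused capacity exceeds $\mu(A\cup\cF^c)$, and we obtain
\begin{equation}
\sum_{y\in A\cup\cF^c}(\mu(y)-L\tau)_+<L\tau|\cF|.\label{eq:stuck}
\end{equation}
By (\ref{eq:A}), this is impossible if $\mu\ge L^2\tau$ on $A$. Hence $\mu<L^2\tau$ on $A$.

Pass to a subsequence on which $-n^{-1}\log(L^2\tau)\to\alpha$ and the type of the largest class in $\cF$ tends to some $R$. By (\ref{eq:muexp}), the atoms of $\mu$ have the continuous exponent $\varphi:=\gamma'(H+I_{\delta'})$, so
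\[
\varphi(R)+\epsilon\le\alpha\le\varphi(R_{\mathrm u}).
\]
Join $R$ to $R_{\mathrm u}$ by a segment if $H(R)\ge H(Q)$, and by two segments through $Q$ otherwise. By concavity, the entropy along this path is at least $H(R)$.

Types that converge to a point $R'\ne R$ of the path eventually lie in the support of $\mu$. To see this, note that they lie in $\Omega$ if $\gamma'H(R')>\gamma H(Q)$. That inequality can fail only if $R'$ is between $R$ and $Q$ and $\gamma'H(R)<\gamma H(Q)$. In that case $R\ne Q$ is a limit of core types, so $0<\Delta(R)\le\delta'$. Convexity and $\Delta(Q)=0$ then give $\Delta(R')<\delta'$, and the types lie in the core.

Choose $R'$ on the path with $\varphi(R')=\alpha$, and types $t\to R'$. On $T_t$ we have $\mu=L^2\tau2^{o(n)}$, so $T_t\subseteq\cF^c$. Moreover $|T_t|\ge|\cF|2^{-o(n)}$. This contradicts (\ref{eq:stuck}) and proves the claim.

\emph{Step 2: the unused capacities.} The items have only polynomially many distinct masses. Consider the run of items of one mass $\tau$, and the last bin that it uses. The unused capacity of each earlier bin is reduced modulo $\tau$, and later bins are unchanged. So a run creates at most two new breakpoints in the sequence of unused capacities. At the end, that sequence is constant on each of polynomially many intervals. Splitting each interval by the binary expansion of its length gives a partition $\cX_1,\ldots,\cX_s$ of $\cX^n$ with $s=n^{O(1)}$. Each $|\cX_j|$ is a power of $2$, and the bins in $\cX_j$ have equal unused capacity. Write their total unused capacity as $\beta_j\mu(A)$. Then $\sum_j\beta_j=1$. By (\ref{eq:A}), there is a map $f_j:A\to\cX_j$ whose fibers have equal size.

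\emph{Step 3: filling the bins exactly.} The atoms of $Q^{\otimes\ell}$ are at most $1/(2s)$. We can therefore greedily choose disjoint nonempty sets $\mathcal V_j\subseteq\cY^\ell$ with
\[
\beta_j/2\le Q^{\otimes\ell}(\mathcal V_j)\le\beta_j/2+1/(2s).
\]
The distribution $\lambda:=\sum_j\beta_jQ^{\otimes\ell}(\cdot\,|\mathcal V_j)$ satisfies $|\lambda-Q^{\otimes\ell}|\le Q^{\otimes\ell}$. Give $(Y,U,V)$ the distribution
\[
Q^{\otimes\ell}(u)\Big[\mu(y)Q^{\otimes\ell}(v)+\sigma(y)\big(\lambda(v)-Q^{\otimes\ell}(v)\big)\Big].
\]
This is nonnegative since $|\sigma|\le\mu$, and it lies in $\Gamma_{m+2\ell,k}(Q)$ since $\sigma$ is $k$-null. The marginal of $(Y,U)$ is $\mu\otimes Q^{\otimes\ell}$. Given $Y=y\in A$, we have $V\sim\lambda$.

If $Y\notin A$, decode to the bin that contains $(Y,U)$. If $Y\in A$ and $V\in\mathcal V_j$, decode to $f_j(Y)$. The second rule gives each bin exactly its unused capacity, so the decoded sequence has distribution $\nu$. The encoder samples the codeword from its conditional distribution given that sequence. The rate is at most $\gamma+\epsilon+6\epsilon/H_\infty(Q)+o(1)$. Let $\epsilon\to0$ and take the infimum over admissible $\gamma$.
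\end{IEEEproof}

\section{Coding with a Shared Key}

In steganography, the two parties usually share a key $K$ that is independent of $X^n$ and hidden from the warden. A keyed code must satisfy $H(X^n|Y^m,K)=0$ and $P_{Y^m}\in\Gamma_{m,k}(Q)$.

\begin{thm}\label{thm:key}
For all $P,Q$ and $k\ge1$ with $k/n\to\kappa\in[0,\infty)$, the optimal rate of keyed codes is $\gamma_\kappa(P\Vert Q)$. It is attained with a finite key alphabet that depends only on $Q$.
\end{thm}
\begin{IEEEproof}
For each value of the key, a set of $N$ outputs decodes to at most $N$ source sequences. Hence $P_{Y^m}\preceq\nu$, and Lemma \ref{lem:converse} gives the converse.

For achievability, take $\mu$ and $L$ from Section \ref{sec:output}, and $\ell$ as above. Lemma \ref{lem:major} and the concavity of $\Top_\nu$ give
$\mu\otimes Q^{\otimes\ell}\preceq\mu\otimes\mathrm{Unif}\{1,\ldots,L\}\preceq\nu$.
We use the majorized alias lemma (\cite[Lemma 1]{li}, in the form of \cite[Lemma 1]{lca}): if $\bar\mu\preceq\nu$ are finite distributions, there are jointly distributed $Z\sim\bar\mu$, $X^n\sim\nu$ and a bit $W$ with $H(X^n|Z,W)=0$. Apply it to $\bar\mu=\mu\otimes Q^{\otimes\ell}$.

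Let $\ell_0=\lceil1/H_\infty(Q)\rceil$. Divide a circle into arcs in proportion to the atoms of $Q^{\otimes\ell_0}$, each of which is at most $1/2$. Let $K_0,K_1$ be the labels of the arcs that contain an independent uniform point and its antipode. Both have distribution $Q^{\otimes\ell_0}$, and they differ almost surely. With the key $(K_0,K_1)$, send $(Z,K_W)$. The decoder recovers $W$, and the codeword has distribution $\mu\otimes Q^{\otimes(\ell+\ell_0)}$.
\end{IEEEproof}

\section{Uniform Sources}

Let $n^*(m,k)$ be the largest $n$ such that $\mu\sqsubseteq\mathrm{Bern}(1/2)^{\otimes n}$ for some $\mu\in\Gamma_{m,k}(Q)$.

\begin{thm}\label{thm:uniform}
If $P$ is uniform, then (\ref{eq:main}) holds for all $Q$ and $\kappa$. For $k\ge1$ and $k/m\to\delta\in[0,1)$,
\[
\lim_{m\to\infty}\frac{n^*(m,k)}m=C_\delta(Q):=\min_{R\in\cB_\delta}\sum_iR(i)\log\frac1{Q(i)}.
\]
\end{thm}

\begin{cor}
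For $\beta\le1/2$, $C_\delta(\mathrm{Bern}(\beta))$ is given by (\ref{eq:binary}). For every $Q$, with $V(Q):=\mathrm{Var}_{Y\sim Q}[\log Q(Y)]$,
\[
C_\delta(Q)=H(Q)-\sqrt{2V(Q)\delta}+O(\delta)\qquad\text{as }\delta\to0.
\]
\end{cor}
\begin{IEEEproof}
For $a\le\beta$, Proposition \ref{prop:basic}(c) gives $\Delta(\mathrm{Bern}(a))=2\sin^2(\arcsin\sqrt\beta-\arcsin\sqrt a)$. Taking the least $a$ with $\Delta\le\delta$ gives (\ref{eq:binary}).

As $\delta\to0$, the set $\cB_\delta$ shrinks to $\{Q\}$, so it eventually equals $\{F\ge1-\delta/2\}$. Its points satisfy $\sqrt R=\sqrt Q\cos\theta+w\sin\theta$, where $w$ is a unit vector orthogonal to $\sqrt Q$ and $\sin^2\theta\le\delta/2$. The objective is $H(Q)+2\sin\theta\,\langle w,(-\log Q-H(Q))\sqrt Q\rangle+O(\delta)$. The least value of the inner product is $-\sqrt{V(Q)}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:uniform}]
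Let $b=|\cX|$. Since $D(S\Vert P)=\log b-H(S)$, condition (A1) is equivalent to $\gamma C_\delta(Q)\ge\log b$. It implies (A2), with $R=Q$.

The second claim follows from the first. Indeed, Lemma \ref{lem:converse} gives $\limsup n^*/m\le C_\delta(Q)$. By compactness, $C_\delta(Q)$ is right-continuous in $\delta$. So if $0<c<C_\delta(Q)$, some rate below $1/c$ is admissible for $\kappa=\delta/c$. We can then encode $\lfloor cm\rfloor$ bits into fewer than $m$ symbols and pad with i.i.d.\ ones.

For the first claim, the proof of Theorem \ref{thm:main} covers every admissible $\gamma$ with $\kappa/\gamma\le\delta^*(Q)$. Consider one with $\delta=\kappa/\gamma>\delta^*(Q)$. Then $\beta:=1-Q(0)<1/2$. The point mass at $0$ has $\Delta=2\beta\le\delta^*(Q)$, so it lies in $\cB_\delta$, and $\gamma H_\infty(Q)\ge\log b$. It therefore suffices to construct a code of length $m+O(\log m)$, where
\[
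m:=\max\{k+1,\lceil n\log b/H_\infty(Q)\rceil\}.
\]
We may assume $Q=\mathrm{Bern}(\beta)$, and afterwards replace each $1$ by an independent draw from the original target conditioned to be nonzero. Put $\bar\beta=1-\beta$ and $M=b^n\le\bar\beta^{-m}$. A string of weight $w$ has probability $a_w:=\beta^w\bar\beta^{m-w}$. Let $w_0=\lceil\beta m\rceil$, $w_1=\lfloor m/2\rfloor$ and $w_2=m-w_0$. As $H_{\mathrm b}(\beta)>-\log\bar\beta$, we have $\binom mw\ge2M$ for $w_0\le w\le w_2$.

\emph{Step 1: nearly equal bins.} For each of the $M$ bins $x$, reserve its own set $A_x$ of $N:=\lfloor\binom m{w_1}/(2M)\rfloor$ strings of weight $w_1$. Take $\ell=O(\log m)$ with $\bar\beta^\ell\le m^{-2}$, and give pairs $(y,u)$ their masses under $Q^{\otimes(m+\ell)}$. Put $A_x\times\{0,1\}^\ell$ into bin $x$. Put each other pair, in decreasing order of mass, into a currently lightest bin.

Let $\tau$ be the mass of the last item given to a heaviest bin. The final loads differ by at most $\tau$. Suppose $\tau>a_{w_2}$, and let $w\in[w_0,w_2]$ be least with $a_wm^{-2}<\tau$. All unreserved items with $y$ of weight $w$ come later, and their total mass is at least $\frac12\binom mwa_w$. This is at least $M\tau$: for $w=w_0$ it has order $m^{-1/2}$ while $M\tau\le m^{-2}$, and for $w>w_0$ we have $a_w\ge\beta m^2\tau$. The heaviest load is then at most $(1-\tau-M\tau)/M+\tau<1/M$, which is impossible. Hence every deficit $d(x):=1/M-\mathrm{load}(x)$ satisfies $|d(x)|\le a_{w_2}$.

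\emph{Step 2: few corrections are needed.} Consider a run of items of equal mass $\tau$, and let $h$ be the load on which its last item is placed. Loads above $h$ are unchanged by the run. Every other load ends in $[h,h+\tau]$ with its residue modulo $\tau$ preserved. So the run adds at most one to the number of distinct loads, and $d$ takes $O(m)$ values.

Place the bins in order of load at the leaves of the complete $b$-ary tree of depth $n$. Since $d$ has mean zero, it is a sum of one function for each internal node. Below each child of the node, that function equals the average of $d$ under the child minus its average under the node. Only $O(m)$ nodes on each level contribute. Consequently
\[
d=\sum_{j=1}^sc_j(\one_{B_j}-\one_{B_j'}),\qquad s=O(m^2),\quad|c_j|\le2a_{w_2},
\]
where $B_j,B_j'$ are the sets of leaves under two siblings. Fix a matching between $B_j$ and $B_j'$.

\emph{Step 3: making the corrections.} Append an i.i.d.\ block $V$ of length $O(\log m)$ that has $2s$ distinct values $v_j,v_j'$ of a common probability $\omega\ge m^{-O(1)}$. The measure $\sigma(y):=\beta^m(-1)^{|y|-w_1}$, where $|y|$ is the weight, is $(m-1)$-null and satisfies $|\sigma|\le\pi$. Set $\theta_j:=c_j/(2N\omega\beta^m)$. Since $N\ge(2\bar\beta)^mm^{-O(1)}$,
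\[
|\theta_j|\le m^{O(1)}\Big(\frac{\beta^{\bar\beta}\bar\beta^{\beta}}{2\beta\bar\beta}\Big)^m=m^{O(1)}2^{-m(1-H_{\mathrm b}(\beta))}\le1.
\]
Let $Y\sim\pi+\theta_j\sigma$ given $V=v_j$, let $Y\sim\pi-\theta_j\sigma$ given $V=v_j'$, and let $Y\sim\pi$ otherwise. Let $U\sim Q^{\otimes\ell}$ be independent of $(Y,V)$. Any $m-1$ symbols of $(Y,U,V)$ are then i.i.d.\ $Q$, and $(Y,U)\sim Q^{\otimes(m+\ell)}$.

Decode to the bin of $(Y,U)$, with two exceptions for each $j$ and each matched pair $x\in B_j$, $x'\in B_j'$. If $V=v_j$ and $Y\in A_{x'}$, decode to $x$. If $V=v_j'$ and $Y\in A_x$, decode to $x'$. These exceptions move a net mass $2N\omega\theta_j\beta^m=c_j$ from $x'$ to $x$. Every bin now has mass exactly $1/M$.
\end{IEEEproof}

\section{Sharpness of the Threshold}

Above $\delta^*(Q)$, most output sequences cannot be made much less likely than they are under $\pi$. They are then too heavy to represent very unlikely source sequences.

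\begin{thm}\label{thm:sharp}
Let $k/n\to\kappa\in(\delta^*(Q),1)$. There is a source $P$ with $\gamma_\kappa(P\Vert Q)=1$ and $\liminf_nm_k^*(P^{\otimes n}\Vert Q)/n>1$.
\end{thm}
\begin{IEEEproof}
Take $\cX=\cY$ and $P(i)=(\min Q)^4$ for $i\ne0$. Then $Q\preceq P$, so $Q^{\otimes n}\preceq P^{\otimes n}$ and the rate $1$ is admissible by Lemma \ref{lem:converse}. Condition (A2) for uniform $S$ excludes smaller rates.

Suppose that $\mu\in\Gamma_{m,k}(Q)$ and $\mu\sqsubseteq\nu$ along a sequence with $m/n\to1$. By (\ref{eq:threshold}), there is $a<1/q$ with $a(2Q(0)-1)>1-\kappa$. Let $y$ have $N\ge am$ zeros. Its other $m-N\le k$ coordinates are i.i.d.\ under $\mu$; condition on their values in $y$. The remaining coordinates have a distribution in $\Gamma_{N,k'}(Q)$, where $k'=N-(m-k)$. The ratio $k'/N$ exceeds $2(1-Q(0))$ by at least a positive constant.

Let $f$ be the indicator of the all-zero string in $\cY^N$. Let $h$ be its orthogonal projection in $L^2(Q^{\otimes N})$ onto the functions of degree at most $d:=\lfloor(k'-1)/2\rfloor$. Expanding the product $f$ gives
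\[
\|f-h\|^2=Q(0)^N\eta,\qquad h(0,\ldots,0)=1-\eta,\qquad\eta:=\mathbb P(\mathrm{Bin}(N,1-Q(0))>d),
\]
and $\eta$ is exponentially small. If $Z$ counts the nonzero coordinates, then $(1-Z)h^2\le f$, and the left side has degree at most $k'$. So the conditional probability of the all-zero string is at least $Q(0)^N((1-\eta)^2-N\eta)\ge Q(0)^N/2$.

Hence $\mu(y)\ge\pi(y)/2\ge(\min Q)^m/2$, except on the sequences with fewer than $am$ zeros. There are at most $q^m2^{-cm}$ of those, for a constant $c>0$. At least $q^n/2$ source sequences have $n/3$ or more nonzero letters, and so have probability at most $(\min Q)^{4n/3}$. Each of them needs its own exceptional output sequence, which is a contradiction.
\end{IEEEproof}

\appendices
\section{Proof of Proposition \ref{prop:basic}}\label{app:prop}

(a) Let $\phi(x)=1/(1-e^x)$ for $x<0$, and let $M(x)=\phi^{-1}(\E_Q[\phi(x)])$ for $x\in(-\infty,0)^{\cY}$. Condition (\ref{eq:feasible}) reads $M(\ln\rho+\ln r)\le2\ln\rho$, so it suffices to show that $M$ is convex. We use the argument for quasi-arithmetic means in \cite[Sec.~3.16]{hlp}. We have $(\phi')^2/\phi''=\chi(\phi)$, where $\chi(u)=u(u-1)/(2u-1)$ is concave for $u>1$. Along a line with direction $h$,
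\[
\phi'(M)M''=\E_Q[\phi''h^2]-\frac{(\E_Q[\phi'h])^2}{\chi(\E_Q[\phi])}\ge0,
\]
because $(\E_Q[\phi'h])^2\le\E_Q[\phi''h^2]\,\E_Q[\chi(\phi)]\le\E_Q[\phi''h^2]\,\chi(\E_Q[\phi])$.

Jensen's inequality in (\ref{eq:feasible}) gives $\E_Q[r]\le\rho$. Hence $\E_R[\log(r/\rho)]\le D(R\Vert Q)$.

(b) The pair with all $r_i=\rho$ is feasible, and letting $\rho\to1$ gives $G_\delta\ge0$. Part (a) gives $G_\delta\le D(\cdot\Vert Q)$. Monotonicity and $G_1=0$ are immediate. If $z>0$ and $\E_Q[z]<1$, then $(\rho,\rho z)$ is feasible for small $\rho$. So $G_0(R)\ge\sup_z\E_R[\log z]=D(R\Vert Q)$. Finally, a finite supremum of affine functions on a polytope is convex and continuous \cite[Thm.~10.2]{rock}. This applies to both $G$ and $\Delta$.

(c) Write $r_i=\rho^{b_i}$ with $b\ge0$. The objective in $G_\delta$ is $(1-\delta-\E_R[b])\log(1/\rho)$. After multiplication by $1-\rho$, the two sides of (\ref{eq:feasible}) tend to $\E_Q[1/(1+b)]$ and $1/2$ as $\rho\to1$. In logarithmic coordinates the feasible set is convex, and its closure contains the origin. So feasibility of $(\rho,\rho^b)$ persists as $\rho$ increases, and it implies $\E_Q[1/(1+b)]\le1/2$. Conversely, the strict inequality implies feasibility for $\rho$ near $1$. It follows that $G_\delta(R)=0$ exactly when $\Delta(R)\le\delta$.

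Cauchy--Schwarz gives $F\le\E_R[1+b]\,\E_Q[1/(1+b)]$, so $\Delta(R)\le2(1-F)$. Equality holds for $1+b_i=2\sqrt{FQ(i)/R(i)}$, taken as a limit where $R(i)=0$. This choice has $b\ge0$ when $R\le4FQ$.

\section{Proof of Lemma \ref{lem:test}}\label{app:test}

We fix the values of some coordinates and use the square of a polynomial in the rest.

\emph{Step 1: choosing the coordinates to fix.} For vectors $0\le x\le R$, write $|x|=\sum_ix_i$ and
\[
g(x):=\sup\Big\{\sum_ix_i\log r_i-(1-\delta)\log\rho:\ (\rho,r)\text{ feasible}\Big\},
\]
with no restriction $r_i\le1$. By Proposition \ref{prop:basic}(a) and Sion's minimax theorem \cite{sion},
\[
\min_{0\le x\le R}g(x)=\sup_{(\rho,r)\text{ feasible}}\Big[\sum_iR(i)\log\min\{r_i,1\}-(1-\delta)\log\rho\Big]=G_\delta(R).
\]
The last equality holds because lowering $r_i$ preserves feasibility. A minimizer has $|x|\ge1-\delta$, since otherwise $r_i=\rho\to0$ gives $g(x)=\infty$. The function $g$ is convex and $g(R)\le D(R\Vert Q)$. So for any $\epsilon>0$, moving a minimizer slightly toward $R$ gives $x$ with
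\[
g(x)\le G_\delta(R)+\epsilon,\qquad d_0:=(|x|-1+\delta)/2>0.
\]

\emph{Step 2: the test function.} Put $m_i=\min\{mt(i),\lfloor mx_i\rfloor\}$, $m'=\sum_im_i$ and $d=\lfloor(m'-m+k)/2\rfloor$. Then $m_i/m\to x_i$ and $d/m\to d_0$. Let $T'\subseteq\cY^{m'}$ be the class with letter counts $m_i$, and let $f$ be its indicator, scaled to have norm $1$ in $L^2(Q^{\otimes m'})$. Write $f=\sum_jf_j$ for its orthogonal decomposition by degree, and let $N$ be a random variable with $\mathbb P(N=j)=\|f_j\|^2$. For $h:=\sum_{j\le d}f_j$,
\[
w:=\mathbb P(N\le d)=\|h\|^2=\langle h,f\rangle\le\|h\one_{T'}\|.
\]
Multiply $h^2$ by the indicator that the last $m-m'$ coordinates equal a fixed string with letter counts $mt(i)-m_i$. Symmetrize the product and scale it to have mean $1$. The result $p\ge0$ has degree at most $2d+m-m'\le k$, and
\[
\E[p\one_{T_t}]=\|h\one_{T'}\|^2/\|h\|^2\ge w.
\]

\emph{Step 3: the generating function of $N$.} Let $s\in(0,1)$. Keep each coordinate independently with probability $s$, and otherwise redraw it from $Q$. This noise operator multiplies $f_j$ by $s^j$. So the mean of $s^N$ is the probability that a string of $T'$ remains in $T'$. Sum over the numbers $ma_i$ of redrawn letters of each kind. The method of types shows that this probability is $2^{m\Lambda(s)+o(m)}$, where
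\[
\Lambda(s)=\max_{0\le a\le x}\sum_{i:x_i>0}\Big[x_iH_{\mathrm b}\Big(\frac{a_i}{x_i}\Big)+a_i\log(1-s)+(x_i-a_i)\log s-a_i\log\frac{a_i}{|a|Q(i)}\Big].
\]
The objective is strictly concave in $a$, so its maximizer is unique and $\Lambda$ is differentiable. Next,
\[
\sum_ia_i\log\frac{a_i}{|a|Q(i)}=\sup\Big\{\sum_ia_i\log z_i:\ z>0,\ \E_Q[z]=1\Big\}.
\]
A second use of the minimax theorem gives
\[
\Lambda(s)=\inf_{z>0,\ \E_Q[z]=1}\ \sum_ix_i\log\Big(s+\frac{1-s}{z_i}\Big).
\]
For such $z$, let $\rho=\sqrt s$ and $r_i=\rho/(s+(1-s)/z_i)$. Then $1/(1-\rho r_i)=1+sz_i/(1-s)$, so $(\rho,r)$ is feasible. Substituting gives
\begin{equation}
\Lambda(s)-d_0\log s\ge-g(x)\qquad\text{for all }s\in(0,1).\label{eq:Lambda}
\end{equation}

\emph{Step 4: the lower tail of $N$.} As a function of $\log s$, $\Lambda$ is convex and nondecreasing. It is bounded below, because $\mathbb P(N=0)=Q^{\otimes m'}(T')\ge(\min Q)^m$. Hence $u(s):=\mathrm d\Lambda/\mathrm d\log s$ is continuous and nondecreasing, with $u(0+)=0$. Under the distribution of $N$ tilted by $s^N$, differentiability and Chernoff's bound give $N/m\to u(s)$ in probability. If $u(s)<d_0$, undoing the tilt and using (\ref{eq:Lambda}) yields
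\[
\liminf_m\frac1m\log w\ge\Lambda(s)-u(s)\log s\ge-g(x)+(d_0-u(s))\log s.
\]
Let $s$ increase to $\sup\{s<1:u(s)<d_0\}$. Then either $u(s)\to d_0$ or $s\to1$, so the last term tends to $0$. Thus $w\ge2^{-m(G_\delta(R)+\epsilon)-o(m)}$. Letting $\epsilon\to0$ slowly with $m$ completes the proof.

\end{document}
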